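# The Helleseth–Kholosha Bent Function in Every Even Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime, $0<l<m$, and let $\nu$ be a nonsquare in $\mathrm{GF}(p^m)$. For $(x,y)\neq(0,0)$, the equation $x^2/t-(\nu y^2/t)^{p^l}=1$ has a unique solution $t=F(x,y)$. We prove that $F$ is a vectorial bent function from $\mathrm{GF}(p^m)^2$ to $\mathrm{GF}(p^m)$ with weakly regular components, and we find its Walsh transform in closed form and its algebraic degree. This gives $\lfloor n/4\rfloor$ inequivalent nonquadratic vectorial bent functions in every even dimension $n=2m\ge4$. The binomial of Helleseth and Kholosha is a component of the function with $l=m/2$. The proof rests on a characterization of the partitions of the plane into concentric conics that define weakly regular vectorial bent functions.

## 1 Introduction

Bent functions were defined by Rothaus [1] in characteristic two and carried over to other alphabets by Kumar, Scholtz and Welch [2]. In odd characteristic their Walsh coefficients carry a sign. The classical Maiorana–McFarland and partial spread constructions give the positive sign, and direct constructions of nonquadratic functions with the negative sign are much scarcer.

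Let $p$ be an odd prime and $\omega=e^{2\pi i/p}$. Let $V$ be an $n$-dimensional space over $\mathrm{GF}(p)$ with a nondegenerate inner product. The *Walsh transform* of $f:V\to\mathrm{GF}(p)$ is
$$S_f(w)=\sum_{v\in V}\omega^{f(v)-\langle w,v\rangle}.$$
The function $f$ is *bent* if $|S_f(w)|^2=p^n$ for all $w$. It is *weakly regular* if, in addition, every quotient $S_f(w)/S_f(0)$ is a power of $\omega$. A function $F:V\to\mathrm{GF}(p)^r$ is *vectorial bent* if all its *components*, the nonzero linear combinations of its coordinates, are bent. We call $F$ *negative bent* if every Walsh coefficient of every component has the form $-p^{n/2}\omega^j$. Two functions are *EA-equivalent* if $F'(v)=M(F(Lv+c))+\Lambda(v)$ with $L,M$ linear bijections and $\Lambda$ affine.

Helleseth and Kholosha [3] proved that, for $n=4k$, the binomial
$$f(z)=\mathrm{Tr}_n\big(z^{p^{3k}+p^{2k}-p^k+1}+z^2\big)\tag{1}$$
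is bent with $S_f(c)=-p^{2k}\omega^{\mathrm{Tr}_k(x_0)/4}$. Here $x_0$ is the unique root in $\mathrm{GF}(p^k)$ of a polynomial of degree $p^k(p^{2k}+1)/2$ depending on $c$, and it is computed in [3] when $c^2\in\mathrm{GF}(p^{2k})$. In [4] the same authors studied the exponential sum of this binomial with arbitrary coefficients. The vectorial form of (1), with values in $\mathrm{GF}(p^{2k})$, appears in [5]. Other weakly regular families found since then include ternary Maiorana–McFarland binomials and trinomials [6], modifications of known bent functions [7], and functions in the generalized Maiorana–McFarland class [8]. We know of no earlier extension of (1) itself beyond $n=4k$.

In this paper we show that (1) belongs to a family that exists in every even dimension $n=2m\ge4$ and has a parameter $l$, $0<l<m$ (Theorem 2). Its members are negative bent functions with $n/2$ outputs, and their Walsh coefficients are given by an explicit rational function. No component lies in the completed generalized Maiorana–McFarland class or splits as a direct sum. Neither the range of $n$ nor the number of outputs can be enlarged (Proposition 5). The smallest new case is $n=6$, where the function on $\mathrm{GF}(p^3)^2$ is
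$$F(x,y)=\frac{X^{p^2+p+1}-Z^{p^2+p+1}}{X^{p^2+p}+X^{p^2}Z^{p}+Z^{p^2+p}},\qquad X=x^2,\quad Z=\nu y^2,$$
with $\nu$ a nonsquare and $F(0,0)=0$. It has algebraic degree $2p$.

The proof does not use the results of [3]. After a Frobenius twist of one coordinate, the level sets of $F$ are concentric conics. Theorem 1 shows that such conics define a vectorial bent function with weakly regular components exactly when they come from an additive family of anisotropic binary forms. These families are well known in finite geometry as the semifield flocks of the quadratic cone, which are equivalent to rank two commutative semifields (see [9]). The one behind $F$ is the Kantor–Knuth flock [10], which corresponds to Dickson's semifields. Our contribution is their connection with bent functions and with (1).

## 2 Preliminary Results

Put $q=p^m$ and $K=\mathrm{GF}(q)$. We write $\mathrm{Tr}_k^m$ for the trace from $K$ to $\mathrm{GF}(p^k)$, and we put $\mathrm{Tr}_m=\mathrm{Tr}_1^m$ and $\psi(x)=\omega^{\mathrm{Tr}_m(x)}$. The inner product on $K^2$ is $\mathrm{Tr}_m(w\cdot v)$. For $F:K^2\to K$ let
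$$S_F(\beta,w)=\sum_{v\in K^2}\psi(\beta F(v)-w\cdot v).$$
Given $0<l<m$, put $k=\gcd(l,m)$, $e=m/k$ and $x^\sigma=x^{p^l}$. Then $N(x)=\prod_{i=0}^{e-1}x^{\sigma^i}$ is the norm from $K$ to $\mathrm{GF}(p^k)$.

**Proposition 1.** *Let $X,Y\in K$ be not both zero, and let $XY$ be zero or a nonsquare. For every $c\in K^*$, the equation $X/t-Y/t^\sigma=c$ has exactly one solution $t\in K^*$, namely*
$$R(X,Y,c)=\frac{N(X)-N(Y)}{\sum_{i=0}^{e-1}c^{\sigma^i}\prod_{0\le j<i}Y^{\sigma^j}\prod_{i<j<e}X^{\sigma^j}}.\tag{2}$$
*In particular, the denominator is nonzero.*

*Proof.* Since $N(X)^{(p^k-1)/2}=X^{(q-1)/2}$, the hypothesis gives $N(X)\ne N(Y)$. Suppose that $X\rho-Y\rho^\sigma=c$, where $c\in K$ is arbitrary. Apply $\sigma^i$, multiply by $\prod_{0\le j<i}Y^{\sigma^j}\prod_{i<j<e}X^{\sigma^j}$ and sum over $i$. The left side telescopes to $(N(X)-N(Y))\rho$, and the right side is the denominator in (2). Hence $\rho\mapsto X\rho-Y\rho^\sigma$ is injective, so it is bijective. For $c\neq0$ its solution $\rho$ is nonzero, and $t=1/\rho$. $\square$

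Fix a nonsquare $\nu\in K$. Define $F_l:K^2\to K$ by $F_l(0,0)=0$ and otherwise by $F_l(x,y)=R(x^2,(\nu y^2)^\sigma,1)$. Thus, for $t\ne0$,
$$F_l(x,y)=t\quad\Longleftrightarrow\quad \frac{x^2}{t}-\Big(\frac{\nu y^2}{t}\Big)^{\sigma}=1.\tag{3}$$
A different choice of $\nu$ only rescales $y$. We write $D_df(v)=f(v+d)-f(v)$.

**Proposition 2.** *Let $\beta\in K^*$, $f=\mathrm{Tr}_m(\beta F_l)$ and $\Delta=(p-1)(m-k)$. Then $f$ has algebraic degree $\Delta+2$, and $D_dD_df$ has algebraic degree $\Delta$ for every nonzero $d\in K^2$.*

*Proof.* We first expand $F_l$ as a polynomial. For $0\le j<q$, let $j_h$ be the base $p$ digits of $j$, indexed modulo $m$. Let $\bar j$ be the number with digits $\bar j_h=j_{h+l}$, so that $(z^\sigma)^{\bar j}=z^j$ on $K$. The sum $-\sum_{h=1}^{q-1}c^h$ equals $1$ for $c=1$ and $0$ for all other $c\in K$. Hence, by (3),
$$F_l(x,y)=-\sum_{\rho\in K^*}\rho^{-1}\sum_{h=1}^{q-1}\big(x^2\rho+(-\nu y^2\rho)^\sigma\big)^h .$$
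The inner sum consists of the terms $\binom{i+\bar j}{\bar j}(x^2\rho)^i(-\nu y^2\rho)^j$ with $0<i+\bar j<q$. Summation over $\rho$ keeps those with $i+j\in\{1,q\}$. By Lucas' theorem, the binomial coefficient is nonzero modulo $p$ exactly when $i$ and $\bar j$ add without carries, and this forces $i+\bar j<q$. Therefore
$$F_l(x,y)=x^2-\nu y^2+\sum_{j=1}^{q-1}\binom{q-j+\bar j}{\bar j}(-\nu)^jx^{2(q-j)}y^{2j}.\tag{4}$$

Let $p^s$ be the largest power of $p$ dividing $j$. The digits of $q-j$ are $0$ below position $s$, $p-j_s$ at position $s$, and $p-1-j_h$ at positions $h>s$. So the $j$-th term of (4) is present if and only if
$$j_{s+l}<j_s\qquad\text{and}\qquad j_{h+l}\le j_h\quad(s<h<m).\tag{5}$$
If $s<k$, the positions $s+l,\dots,s+(e-1)l$, reduced modulo $m$, all exceed $s$. Then (5) gives $j_s>j_{s+l}\ge\dots\ge j_{s+el}=j_s$, which is impossible. Hence $s\ge k$.

The value $s=k$ occurs both with $j<q/2$ and with $j>q/2$. Indeed, choose $0<\mu<e$ with $\mu l\equiv k\pmod m$. For the first case, let $j$ have digit $1$ at positions $l,2l,\dots,\mu l$ and digit $0$ elsewhere. For the second, let $q-j$ have digit $1$ at positions $\mu l,\dots,(e-1)l$ and digit $0$ elsewhere. In that case the digits of $j$ are $0$ below position $k$, $p-2$ at positions $(\mu+1)l,\dots,(e-1)l$, and $p-1$ elsewhere. Both choices satisfy (5).

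Every function $K^2\to K$ is uniquely a polynomial in $x_h=x^{p^h}$ and $y_h=y^{p^h}$ $(0\le h<m)$ with all exponents less than $p$. Its algebraic degree is the total degree of this polynomial. Call the list of the degrees of a monomial in the pairs $(x_h,y_h)$ its *profile*.

Let $J=2j\bmod q$. The $j$-th monomial of (4) equals $x\cdot x^{q-J}y^J$ if $j<q/2$, and $y\cdot x^{q-J}y^J$ if $j>q/2$. Distinct $j$ give distinct $J$, and $p^s$ is also the largest power of $p$ dividing $J$. So the profile is
$$(1,0,\dots,0,p,p-1,\dots,p-1),$$
with $p$ at position $s$, and the degree is $2+(p-1)(m-s)$. It follows that $F_l$ has degree $\Delta+2$. Its homogeneous part of that degree is $\Phi=x_0R_1+y_0R_2$, where $R_1$ and $R_2$ are nonzero, do not involve $x_0,y_0$, and have no monomial in common.

Now let $d=(d_1,d_2)\ne0$ and put $\partial_h=d_1^{p^h}\partial/\partial x_h+d_2^{p^h}\partial/\partial y_h$. Let $\Phi_h$ be the polynomial representing $(\beta\Phi)^{p^h}$. Its profile is that of $\Phi$, shifted cyclically by $h$. The function $D_dD_df$ has degree at most $\Delta$, and its homogeneous part of degree $\Delta$ is
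$$\Big(\sum_h\partial_h\Big)^2\sum_h\Phi_h .$$
Consider the monomials here whose profile is $0$ at positions $0,\dots,k-1$ and $p-1$ elsewhere. For $h\neq0$, the cyclic interval $h,\dots,h+k-1$ contains a position outside $0,\dots,k-1$. At that position $\Phi_h$ has degree at most $1<p-1$, so $\Phi_h$ contributes nothing. The contribution of $\Phi_0$ is
$$2\beta\,\partial_k\partial_0\Phi=2\beta\,\partial_k(d_1R_1+d_2R_2).$$
We have $d_1R_1+d_2R_2\neq0$. Moreover, $\partial_k$ is injective on the span of the monomials $x_k^{p-i}y_k^i$ with $0<i<p$. This is clear if $d_2=0$, and otherwise it follows by considering the lowest power of $y_k$. So the contribution is nonzero, which proves both claims. $\square$

For a symmetric $2\times2$ matrix $A$ over $K$, write $A[v]=v^{T}Av$. Call $A$ *anisotropic* if $A[v]\ne0$ for all $v\ne0$, that is, if $-\det A$ is a nonsquare. For nonsingular $A$ define the conic
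$$E(A)=\{v\in K^2\mid A^{-1}[v]=1\},$$
and put $E(0)=\{0\}$. A nonsingular binary form takes each nonzero value $q+1$ times if it is anisotropic, and $q-1$ times otherwise [11, Chapter 6]. Let
$$\mathrm{Kl}(c)=\sum_{s\in K^*}\psi(s+c/s)$$
be the Kloosterman sum. The next evaluation is classical.

**Proposition 3.** *If $A$ is zero or anisotropic and $w\neq0$, then $\sum_{v\in E(A)}\psi(-w\cdot v)=-\mathrm{Kl}(A[w]/4)$.*

*Proof.* For $A=0$ both sides equal $1$. Otherwise $\sum_v\psi(sA^{-1}[v])=1-(q+1)=-q$ for $s\ne0$. Completing the square gives
$$\sum_{v\in E(A)}\psi(-w\cdot v)=\frac1q\sum_{s\in K}\psi(-s)\sum_{v}\psi\big(sA^{-1}[v]-w\cdot v\big)=-\sum_{s\in K^*}\psi\Big(-s-\frac{A[w]}{4s}\Big).\qquad\square$$

The following is an elementary form of a known congruence for Kloosterman sums (compare [12]).

**Proposition 4.** *Let $q>3$. Then $\sum_{s\in K}\mathrm{Tr}_m(s)^2=0$. If $\mathrm{Kl}(c)=\sum_{i=1}^{q-1}\omega^{j_i}$ with $j_i\in\mathrm{GF}(p)$, then $\sum_ij_i^2=-2\,\mathrm{Tr}_m(c)$. In particular, $\mathrm{Kl}(c)$ determines $\mathrm{Tr}_m(c)$.*

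*Proof.* Let $0\le g,h<m$. Since $q>3$, the number $q-1$ does not divide $p^g+p^h$, and it divides $p^g-p^h$ only when $g=h$. Expanding the traces therefore gives the first claim, and also
$$\sum_{s\in K^*}\mathrm{Tr}_m(s+c/s)^2=-2\,\mathrm{Tr}_m(c).$$
Every rational linear relation among $1,\omega,\dots,\omega^{p-1}$ is a multiple of $1+\omega+\dots+\omega^{p-1}=0$. So two equal sums of $q-1$ powers of $\omega$ have the same terms. Hence the $j_i$ are a rearrangement of the values $\mathrm{Tr}_m(s+c/s)$. $\square$

## 3 New Class of Vectorial Bent Functions

We first decide which families of concentric conics give weakly regular vectorial bent functions, and then apply the answer to $F_l$.

**Theorem 1.** *Let $A_0=0$, and let $A_t$ $(t\in K^*)$ be nonsingular symmetric $2\times2$ matrices over $K$. The following are equivalent.*

*(i) The sets $E(A_t)$, $t\in K$, partition $K^2$, and all components of the function $F$ equal to $t$ on $E(A_t)$ are weakly regular bent.*

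*(ii) The map $t\mapsto A_t$ is additive, and $A_t$ is anisotropic for $t\ne0$.*

*In this case $F$ is negative bent, and for $\beta\in K^*$,*
$$S_F(\beta,w)=-q\,\psi(-G_\beta(w)/4).$$
*Here $G_\beta(0)=0$, and for $w\ne0$ the value $G_\beta(w)$ is the unique $g\in K^*$ such that*
$$\mathrm{Tr}_m(A_t[w]/g)=\mathrm{Tr}_m(\beta t)\quad\text{for all }t\in K.\tag{6}$$

*Proof.* Under (i), the $q-1$ conics cover $q^2-1$ points, so each has $q+1$ points. Hence under either hypothesis $A_t$ is anisotropic for $t\ne0$. Put
$$T(\beta,w)=\sum_{t\in K}\psi(\beta t)\sum_{v\in E(A_t)}\psi(-w\cdot v).$$
This equals $S_F(\beta,w)$ when the sets form a partition. We have $T(0,0)=q^2$, and $T(\beta,0)=-q$ for $\beta\neq0$. For $w\ne0$, Proposition 3 gives
$$T(\beta,w)=-\sum_{t\in K}\psi(\beta t)\,\mathrm{Kl}(A_t[w]/4)=-\sum_{g\in K^*}\psi(-g/4)\sum_{t\in K}\psi\big(\beta t-A_t[w]/g\big).\tag{7}$$

Assume (ii) and let $w\neq0$. Then $t\mapsto A_t[w]$ is an additive bijection of $K$. As $g$ runs through $K^*$, the map $t\mapsto\mathrm{Tr}_m(A_t[w]/g)$ therefore runs once through the nonzero $\mathrm{GF}(p)$-linear functionals on $K$.

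For $\beta=0$, all inner sums on the right of (7) vanish, so $T(0,w)=0$. Thus the sum of the indicator functions of the sets $E(A_t)$ has the same Fourier transform as the constant $1$, and these sets partition $K^2$. For $\beta\ne0$, exactly one inner sum is nonzero. It is the one given by (6), and it equals $q$. This proves (i) and the formula.

Conversely, assume (i). If $q=3$, the forms $A_1^{-1}$ and $A_{-1}^{-1}$ take only the values $\pm1$ at nonzero points, and at each such point exactly one of them equals $1$. Hence $A_{-1}=-A_1$, as required.

Let $q>3$ and fix $w\ne0$. Since $S_F(\beta,0)=-q$, weak regularity gives $S_F(\beta,w)=-q\omega^{j(\beta)}$ for $\beta\ne0$, with $j(\beta)\in\mathrm{GF}(p)$. Also $S_F(0,w)=0$. Fourier inversion in (7) yields
$$\mathrm{Kl}(A_t[w]/4)=\sum_{\beta\in K^*}\omega^{j(\beta)-\mathrm{Tr}_m(\beta t)}.$$
By Proposition 4,
$$-\tfrac12\mathrm{Tr}_m(A_t[w])=\sum_{\beta\in K^*}\big(j(\beta)-\mathrm{Tr}_m(\beta t)\big)^2=\sum_{\beta\in K^*}j(\beta)^2-2\sum_{\beta\in K^*}j(\beta)\mathrm{Tr}_m(\beta t).$$
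The right side is affine in $t$, and the left side vanishes at $t=0$. So $\mathrm{Tr}_m(A_t[w])$ is additive in $t$. Hence $B=A_{t+t'}-A_t-A_{t'}$ satisfies $\mathrm{Tr}_m(B[w])=0$ for all $w$, and polarization gives $B=0$. $\square$

We can now prove the main result.

**Theorem 2.** *Let $p$ be an odd prime, $n=2m$, $0<l<m$ and $k=\gcd(l,m)$.*

*(i) The function $F_l:K^2\to K$ defined by (3) is negative bent. For $\beta\in K^*$ we have $S_{F_l}(\beta,0)=-p^m$, and for $(a,b)\ne(0,0)$,*
$$S_{F_l}\big(\beta,(a,b)\big)=-p^m\omega^{-\mathrm{Tr}_m(u)/4},\qquad u=R(b^2/\nu,\,a^2,\,-\beta),$$
*where $R$ is given by (2).*

*(ii) Every component of $F_l$ has algebraic degree $(p-1)(m-k)+2$. No component is EA-equivalent to a direct sum $f_1(v_1)+f_2(v_2)$ of functions on two nonzero spaces. No component is EA-equivalent to a generalized Maiorana–McFarland function $g(v_1,v_2)+v_2\cdot v_3$ with $v_2,v_3\in\mathrm{GF}(p)^s$ and $s\ge1$.*

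*(iii) The functions $F_l$ and $F_{l'}$ are EA-equivalent if and only if $l'\in\{l,m-l\}$. So the family consists of exactly $\lfloor n/4\rfloor$ classes.*

*Proof.* (i) Take $A_t=\mathrm{diag}\big(t,-(t/\nu)^\sigma\big)$. This is additive in $t$, and $-\det A_t=t^{p^l+1}/\nu^\sigma$ is a nonsquare for $t\neq0$. By (3), $F_l(x,y)=t$ if and only if $v=(x,y^\sigma)$ lies in $E(A_t)$. With $w=(a,b^\sigma)$ we have $\mathrm{Tr}_m(w\cdot v)=\mathrm{Tr}_m(ax+by)$, so Theorem 1 applies. Writing $g=u^\sigma$, we get
$$\mathrm{Tr}_m(A_t[w]/g)=\mathrm{Tr}_m\Big(t\Big(\frac{a^2}{u^\sigma}-\frac{b^2}{\nu u}\Big)\Big).$$
Thus (6) says that $b^2/(\nu u)-a^2/u^\sigma=-\beta$, and Proposition 1 gives $u$. Finally, $\mathrm{Tr}_m(g)=\mathrm{Tr}_m(u)$.

(ii) The degree was found in Proposition 2. That proposition also gives $\deg D_dD_df=\Delta\geq(p-1)m/2$ for every component $f$ and every $d\ne0$. This property is invariant under EA-equivalence.

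A generalized Maiorana–McFarland function violates it, since $D_dD_df=0$ for $d$ in the direction of $v_3$. In a bent direct sum, both summands are bent, and one of them, say $f_1$, has $n_1\le m$ variables. By Hou's bound [13], a bent function in $n_1$ variables has degree at most $(p-1)n_1/2+1$. Hence $\deg D_dD_df<(p-1)m/2$ for $d$ in the direction of $v_1$, which again violates the property.

(iii) Apply $\sigma^{-1}$ to the equation in (3) and put $t=-\nu t'$. The result is $y^2/t'-(\nu^{-1}x^2/t')^{\sigma^{-1}}=1$, so $F_l$ and $F_{m-l}$ are equivalent.

Conversely, suppose that $F_{l'}(v)=M(F_l(Lv+c))+\Lambda(v)$. Both $F_l$ and $F_{l'}$ are even, so $D_{2c}F_l$ is affine, and Proposition 2 forces $c=0$. Then $\Lambda$ is even and vanishes at $0$, so $\Lambda=0$.

We next show that $L$ and $M$ may be taken $K$-linear. Let $Q$ be the symmetric $K$-bilinear form with $Q(w,w)=a^2-b^2/\nu$ for $w=(a,b)$. For $w\ne0$, Proposition 3 gives
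$$\sum_{F_l(v)=t}\psi(-w\cdot v)=-\mathrm{Kl}\Big(\frac{ta^2-(tb^2/\nu)^\sigma}4\Big).$$
By Proposition 4, this sum determines $\mathrm{Tr}_m(tQ(w,w))$. It equals the corresponding sum for $F_{l'}$, $M(t)$ and $L^*w$, where $L^*$ is the adjoint of $L$. After polarization we obtain
$$\mathrm{Tr}_m\big(M(t)\,Q(L^*w,L^*w')\big)=\mathrm{Tr}_m\big(t\,Q(w,w')\big)\quad\text{for all }t,w,w'.$$
The right side is unchanged when $(t,w)$ is replaced by $(1,tw)$. Hence $L^*(tw)=\tau(t)L^*w$, where $\tau(t)=M(t)/M(1)$. It follows that $\tau$ is a field automorphism and that $L(\tau(t)v)=tLv$. Now $\tau\circ L$ is $K$-linear, and applying $\tau$ to (3) only changes the nonsquare $\nu$. Therefore
$$F_{l'}(v)=\gamma F_l(Cv)\quad\text{for some }\gamma\in K^*,\ C\in\mathrm{GL}_2(K).\tag{8}$$

Let $\mathcal B_l$ be the set of symmetric matrices $B$ for which $\mathrm{Tr}_m(B[v]/F_l(v))$ is constant on $v\ne0$. We claim that $\mathcal B_l$ consists of the matrices $B_s=\mathrm{diag}(s^\sigma,-\nu s)$ with $s\in K$. Multiplying (3) by $s^\sigma$ and taking traces shows that $B_s\in\mathcal B_l$. It also shows that, for $t\neq0$, the indicator of $F_l(v)=t$ is $q^{-1}\sum_s\psi(B_s[v]/t-s)$. Hence
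$$\sum_{v\ne0}\psi\big(B[v]/F_l(v)\big)=\sum_{s\in K}\psi(-s)(Z_s-q),$$
where $Z_s$ is the number of zeros of the form $B+B_s$ in $K^2$. If $B$ is none of the $B_s$, then every $Z_s$ lies in $\{1,q,2q-1\}$. The sum then has modulus at most $q(q-1)<q^2-1$, so $B\notin\mathcal B_l$. This proves the claim.

By (8), $\mathcal B_{l'}=\gamma C^T\mathcal B_lC$. Let $\sigma'$ be the automorphism belonging to $l'$. Comparing diagonal entries, we find a bijection $s\mapsto s'=\lambda_1s+\lambda_2s^\sigma$ such that $(s')^{\sigma'}$ is also a fixed $K$-linear combination of $s$ and $s^\sigma$. Distinct automorphisms are linearly independent, so $\sigma'$ or $\sigma\sigma'$ lies in $\{1,\sigma\}$. Since $\sigma'\neq1$, this gives $\sigma'=\sigma^{\pm1}$. $\square$

The case $l=m/2$ is the function of [3]. Theorem 2 gives all of its Walsh coefficients with no equation left to solve.

**Corollary 1.** *Let $n=4k$, $m=2k$ and $l=k$. In suitable coordinates, the binomial (1) equals $\mathrm{Tr}_m(4F_l)$. For $c\in\mathrm{GF}(p^n)^*$, put $c_i=c^{p^{ik}}$ and $T=c_0+c_1+c_2+c_3$. Then*
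$$S_f(c)=-p^{2k}\omega^{-\mathrm{Tr}_k(H(c))},\qquad H(c)=\frac{(c_0c_1+c_2c_3)(c_0c_2+c_1c_3)(c_0c_3+c_1c_2)}{(T-2c_0)(T-2c_1)(T-2c_2)(T-2c_3)}.$$

*Proof.* Since $m$ is even, $-\nu$ is a nonsquare in $K$. Write $z=x+\delta y$ with $x,y\in K$ and $\delta^2=-\nu$. Put $z_i=z^{p^{ik}}$ and $P(z)=(z_0z_1+z_2z_3)(z_0z_3+z_1z_2)$. Then $4x^2=(z_0+z_2)^2$ and $4\nu y^2=-(z_0-z_2)^2$, and
$$(z_0+z_2)^2(z_1+z_3)^2-(z_0-z_2)^2(z_1-z_3)^2=4P(z).\tag{9}$$
For $z\ne0$, formula (2) with $e=2$ gives
$$4F_l(x,y)=4\,\frac{N(x^2)-N(\nu y^2)}{(x^2+\nu y^2)^\sigma}=\frac{P(z)}{z_1z_3}=z_0^2+z_2^2+\frac{z_0z_2z_3}{z_1}+\frac{z_0z_1z_2}{z_3}.$$
The last expression is $\mathrm{Tr}_m^n\big(z^2+z^{p^{3k}+p^{2k}-p^k+1}\big)$, which proves the first claim.

Next, $\mathrm{Tr}_n(cz)=\mathrm{Tr}_m(ax+by)$ with $a=c_0+c_2$ and $b=\delta(c_0-c_2)$. Theorem 2 with $\beta=4$, together with (9), gives
$$u=\frac{P(c)}{(c_0+c_2)^2-(c_1-c_3)^2}=\frac{P(c)}{(T-2c_1)(T-2c_3)}.$$
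The numerator lies in $\mathrm{GF}(p^k)$. The denominator and its conjugate add up to $4(c_0c_2+c_1c_3)$. Hence $\mathrm{Tr}_k^{m}(u)=4H(c)$. $\square$

Finally, we check that Theorem 2 covers every dimension in which a nonquadratic negative bent function exists, with the largest possible number of outputs. The bound on $r$ below is known [14].

**Proposition 5.** *If $F:\mathrm{GF}(p)^n\to\mathrm{GF}(p)^r$ is negative bent and $r\ge1$, then $n$ is even and $r\le n/2$. If $n=2$, then $F$ is quadratic.*

*Proof.* Let $f$ be a component. The automorphism $\omega\mapsto\omega^c$ sends $S_f(0)$ to $S_{cf}(0)$, so it fixes $S_f(0)^p=-p^{np/2}$. This number is therefore rational, and $n=2m$ is even.

Let $\Gamma$ be the graph of $F$, and let $c\in\mathrm{GF}(p)\setminus\{0,1\}$. Summing over the characters $\chi$ of $\mathrm{GF}(p)^{n+r}$, we find that the number of triples in $\Gamma$ with $cP_1+(1-c)P_2=P_3$ is
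$$\frac1{p^{n+r}}\sum_\chi\chi^c(\Gamma)\chi^{1-c}(\Gamma)\chi^{-1}(\Gamma)=\frac{p^{6m}-(p^r-1)p^{5m}}{p^{2m+r}}=p^{3m-r}(p^m+1-p^r).$$
This number is positive, so $r\le m$.

For $m=r=1$ it equals $p^2$, the number of trivial triples. So $\Gamma$ and the vertical point at infinity form a set of $p^2+1$ points of $\mathrm{PG}(3,p)$, no three of them collinear. By the theorem of Barlotti and Panella [15, Chapter 16], such a set is an elliptic quadric. The plane at infinity meets it only at the vertical point, so it is tangent there. Hence $\Gamma$ is the graph of a polynomial of degree two. $\square$

We do not know whether "weakly regular bent" can be replaced by "bent" in Theorem 1(i). Also, Theorem 2(iii) concerns the vectorial functions. For single components, the degree separates different values of $\gcd(l,m)$, and we have not determined the remaining equivalences.

## References

1. Rothaus, O.S.: On "bent" functions. J. Combin. Theory Ser. A **20** (1976) 300–305
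2. Kumar, P.V., Scholtz, R.A., Welch, L.R.: Generalized bent functions and their properties. J. Combin. Theory Ser. A **40** (1985) 90–107
3. Helleseth, T., Kholosha, A.: New binomial bent function over the finite fields of odd characteristic. arXiv:0907.3348 (2009)
4. Helleseth, T., Kholosha, A.: Sequences, bent functions and Jacobsthal sums. arXiv:1006.3112 (2010)
5. Kholosha, A., Pal, M.: $p$-ary (non weakly) regular bent functions in generalized $\mathcal{PS}$ class. arXiv:2609.18318 (2026)
6. Helleseth, T., Kholosha, A., Spithaki, N.: Ternary binomial and trinomial bent functions in the completed Maiorana–McFarland class. arXiv:2507.20715 (2025)
7. Qi, Y., Tang, C., Zhou, Z., Fan, C.: New infinite families of $p$-ary weakly regular bent functions. arXiv:1508.05672 (2015)
8. Çeşmelioğlu, A., Meidl, W., Pott, A.: Generalized Maiorana–McFarland class and normality of $p$-ary bent functions. Finite Fields Appl. **24** (2013) 105–117
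9. Lavrauw, M., Rodgers, M.: Classification of 8-dimensional rank two commutative semifields. arXiv:1606.06151 (2016)
10. Kantor, W.M.: Some generalized quadrangles with parameters $q^2,q$. Math. Z. **192** (1986) 45–50
11. Lidl, R., Niederreiter, H.: Finite Fields, 2nd edn. Cambridge University Press (1997)
12. Wan, D.: Minimal polynomials and distinctness of Kloosterman sums. Finite Fields Appl. **1** (1995) 189–203
13. Hou, X.D.: $p$-Ary and $q$-ary versions of certain results about bent functions and resilient functions. Finite Fields Appl. **10** (2004) 566–582
14. Çeşmelioğlu, A., Meidl, W., Pott, A.: Vectorial bent functions in odd characteristic and their components. Cryptogr. Commun. **12** (2020) 899–912
15. Hirschfeld, J.W.P.: Finite Projective Spaces of Three Dimensions. Oxford University Press (1985)
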